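\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Rep}{\mathcal{R}\mathit{ep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Irr}{\mathrm{Irr}}

\title{Dualising autoequivalences of Drinfeld centres without cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davydov proved that the Drinfeld centre $\Z(G)$ of a finite group $G$ has a braided
autoequivalence taking every object to its dual if and only if some automorphism of $G$
takes every commuting pair $(f,g)$ to a conjugate of $(f^{-1},g^{-1})$. This decides when
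the diagonal modular invariant of $\Z(G)$ is physical. His proof rests on the
classification of the braided autoequivalences of $\Z(G)$ that preserve $\Rep(G)$.

We give a short proof which uses only the definitions and ordinary character theory.
An object $V$, with its grading and its action, can be read off from the space
$\Hom(T,A\ot V)$, where $A$ is the function algebra and $T$ is the group algebra of $G$.
Both $A$ and $T$ are self-dual, so the autoequivalence fixes them and therefore acts on
all objects as a group automorphism does.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives an elementary proof of Davydov's criterion \cite{da} for the diagonal
modular invariant of a holomorphic orbifold to be physical.

Let $\C$ be the modular category of a chiral conformal field theory. A modular invariant
of $\C$ is called physical when it comes from a Lagrangian algebra in
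$\C\boxtimes\overline\C$. For the diagonal invariant such an algebra is given by a
{\em dualising} braided autoequivalence, that is, a braided tensor autoequivalence $F$ of
$\C$ with $F(V)\simeq V^*$ for all objects $V$. No naturality is required of these
isomorphisms. The categories attached to holomorphic $G$-orbifolds with trivial 3-cocycle
are the Drinfeld centres $\Z(G)$, see \cite{ki}. The main theorem of \cite{da} says that
$\Z(G)$ has a dualising braided autoequivalence exactly when $G$ has a
{\em double class-inverting} automorphism. This is an automorphism $\phi$ such that,
whenever $fg=gf$, a single element $x\in G$ satisfies
$$\phi(f)=xf^{-1}x^{-1},\qquad \phi(g)=xg^{-1}x^{-1}.$$

The difficulty is to produce $\phi$ from $F$. In \cite{da} this is done by quoting
Nikshych and Riepel \cite[Corollary 6.9]{nr}: a braided autoequivalence preserving
$\Rep(G)\subset\Z(G)$ comes from an automorphism of $G$ and a 2-cocycle. Their proof in
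turn uses the isomorphism between the Brauer--Picard group and the group of braided
autoequivalences of the centre \cite{eno}, the image of the Picard group under it
\cite{dn}, the computation of the Picard group of $\Rep(G)$ \cite{gr}, and the uniqueness
of the fibre functor. Another route is de-equivariantisation \cite[section 4]{dgno}, which
makes $F$ descend to graded vector spaces. Either way one first determines $F$ as a tensor
functor and then discards the cocycle.

We determine only the effect of $F$ on objects, and need none of these results.
Let $A$ be the algebra of functions on $G$ and let $T$ be the group algebra with the
conjugation action. For every $V\in\Z(G)$ we have
$$V\simeq\Hom(T,A\ot V)$$
as vector spaces. On the right-hand side the $G$-action comes from the automorphisms of
the algebra $A$, and the grading is detected by the double braiding of $A$ with $T$
(lemma \ref{rec}). A braided autoequivalence that fixes $A$ and $T$ carries this
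description along, and can only relabel the automorphisms of $A$ (proposition \ref{fix}).
The relabelling is the required $\phi$.

Several ingredients are known. The character calculation of section \ref{cha} is
essentially that of \cite{da}, and the character theory goes back to \cite{dpr}. Lemma \ref{fun} is a
standard step in Tannaka duality, compare \cite{dm} and \cite[section 2.2]{da}. The object
$A\ot T$ is familiar as the Heisenberg double \cite{se}. Autoequivalences that preserve
the canonical Lagrangian algebra of a centre, of which $A$ and $T$ are examples, are
described in \cite[Proposition 3.5]{bn}. There the isomorphism has to respect the
multiplication. The point of our argument is that an arbitrary isomorphism of objects
$F(T)\simeq T$, which self-duality provides for free, is enough. All the ingredients are
proved in section \ref{dc}.

We fix a finite group $G$ with unit $e$ and an algebraically closed field $k$ of
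characteristic zero. Vector spaces are finite dimensional, functors are $k$-linear, and
$\Hom$ stands for morphisms in $\Z(G)$.

\section{Drinfeld centres and their dualising braided autoequivalences}\label{dc}

\subsection{Characters and group automorphisms}\label{cha}

An object of $\Z(G)$ is a representation $V$ of $G$ with a grading
$V=\bigoplus_{f\in G}V_f$ such that $gV_f=V_{gfg^{-1}}$. Morphisms are equivariant maps
that preserve degrees. In a tensor product the degrees multiply and $G$ acts diagonally.
The braiding is
$$c_{V,U}(v\ot u)=fu\ot v,\qquad v\in V_f,\ u\in U.$$
The dual $V^*$ is the dual representation, graded by $(V^*)_f=(V_{f^{-1}})^*$.

For commuting $f,g\in G$ let $\chi_V(f,g)$ be the trace of $g$ on $V_f$. The
{\em character} $\chi_V$ is invariant under simultaneous conjugation of $f$ and $g$.

\begin{lem}\label{sep}
Objects with the same character are isomorphic. Commuting pairs on which all characters
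agree are conjugate.
\end{lem}
\begin{proof}
For a representation $W$ of the centraliser $C_G(f)$ let
$I_f(W)=k[G]\ot_{k[C_G(f)]}W$, with $x\ot W$ placed in degree $xfx^{-1}$. This object is
supported on the class of $f$, and its component of degree $f$ is $W$. The maps
$x\ot v\mapsto xv$ give an isomorphism $\bigoplus_f I_f(V_f)\simeq V$, where $f$ runs over
representatives of the conjugacy classes. The first claim follows, since $\chi_V(f,-)$ is
the ordinary character of $V_f$.

Suppose that all characters agree on $(f,g)$ and $(f',g')$. The character of $I_f(k)$
shows that $f'$ is conjugate to $f$, so we may assume $f'=f$. The objects $I_f(W)$ then
show that all ordinary characters of $C_G(f)$ agree on $g$ and $g'$. Hence $g$ and $g'$
are conjugate in $C_G(f)$.
\end{proof}

For an automorphism $\phi$ of $G$ let $\phi^*(V)$ be the space $V$, with $g$ acting as
$\phi(g)$ and with the grading $\phi^*(V)_f=V_{\phi(f)}$. Together with the identity
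tensor constraint this defines a braided autoequivalence $\phi^*$ of $\Z(G)$.

\begin{cor}\label{inv}
The autoequivalence $\phi^*$ is dualising if and only if $\phi$ is double
class-inverting.
\end{cor}
\begin{proof}
Apply lemma \ref{sep} to the formulas
$\chi_{\phi^*(V)}(f,g)=\chi_V(\phi(f),\phi(g))$ and
$\chi_{V^*}(f,g)=\chi_V(f^{-1},g^{-1})$.
\end{proof}

\subsection{The function algebra and the group algebra}\label{two}

Let $A\in\Z(G)$ be the space of functions $G\to k$, placed in degree $e$, with the action
$(ga)(x)=a(g^{-1}x)$. The pointwise product $m:A\ot A\to A$ makes it a commutative algebra
in $\Z(G)$. The right translations
$$r_g:A\to A,\qquad r_g(a)(x)=a(xg),$$
are automorphisms of this algebra in $\Z(G)$, and $r_gr_h=r_{gh}$. There are no others.
Indeed, an algebra automorphism of $A$ comes from a permutation of $G$, and a permutation
that commutes with all left translations is a right translation.

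Let $T\in\Z(G)$ have a basis $t_h$, $h\in G$, with $t_h$ of degree $h$ and
$gt_h=t_{ghg^{-1}}$. We use no multiplication on $T$. The double braiding
$M=c_{T,A}\,c_{A,T}$ is
$$M:A\ot T\to A\ot T,\qquad M(a\ot t_h)=ha\ot t_h.$$
Both objects are self-dual: $A$ is a permutation representation in degree $e$, and
$t_h^*\mapsto t_{h^{-1}}$ is an isomorphism $T^*\to T$.

\begin{lem}\label{fun}
Let $F$ be a braided autoequivalence of $\Z(G)$ with $F(A)\simeq A$ as objects. Then there
are an isomorphism of algebras $\alpha:F(A)\to A$ in $\Z(G)$ and an automorphism $\phi$ of
$G$ such that
$$\alpha\, F(r_g)\,\alpha^{-1}=r_{\phi(g)},\qquad g\in G.$$
\end{lem}
\begin{proof}
The commutative algebra $B=F(A)$ lies in degree $e$, where the braiding is the usual flip.
So $B$ is an ordinary commutative algebra of dimension $|G|$, on which $G$ acts by
automorphisms. An ideal of $A$ consists of the functions vanishing on a subset of $G$, so
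$A$ has no $G$-stable ideals other than $0$ and $A$. The $G$-stable ideals are the ideals
in the category $\Z(G)$ and $F$ is a tensor equivalence, so the same holds for $B$.

As $k$ is algebraically closed, there is a unital homomorphism $\varepsilon:B\to k$. Put
$$\alpha(b)(x)=\varepsilon(x^{-1}b),\qquad b\in B,\ x\in G.$$
Then $\alpha:B\to A$ is an equivariant unital homomorphism. Its kernel is a proper
$G$-stable ideal, hence zero, and $\alpha$ is bijective because $\dim B=\dim A$.

Now $\alpha F(r_g)\alpha^{-1}$ is an automorphism of the algebra $A$ in $\Z(G)$, so it
equals $r_{\phi(g)}$ for a unique $\phi(g)\in G$. Since $F$ is a faithful functor, $\phi$
is an injective homomorphism $G\to G$, and therefore an automorphism.
\end{proof}

For $V\in\Z(G)$ we view $A\ot V$ as the space of functions $w:G\to V$. Such a function has
degree $h$ if its values lie in $V_h$, and the action is $(gw)(x)=g\,w(g^{-1}x)$. Given
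$v\in V$ with homogeneous components $v_d\in V_d$, define
$$\widehat v:T\to A\ot V,\qquad \widehat v(t_h)(x)=x\,v_{x^{-1}hx}.$$

\begin{lem}\label{rec}
The map $v\mapsto\widehat v$ is a linear bijection $V\to\Hom(T,A\ot V)$. For $f,g\in G$ we
have
\begin{align}
\widehat{gv}&=(r_g\ot 1)\,\widehat v,\label{act}\\
v\in V_f\quad\Longleftrightarrow\quad
(m\ot 1)(1\ot\widehat v)\,M&=(m\ot 1)(r_{f^{-1}}\ot\widehat v).\label{deg}
\end{align}
The last equation is between morphisms $A\ot T\to A\ot V$.
\end{lem}
\begin{proof}
A linear map $u:T\to A\ot V$ is equivariant if and only if
$$u(t_h)(x)=x\,\big(u(t_{x^{-1}hx})(e)\big),\qquad h,x\in G.$$
Such a map is thus determined by the vectors $u(t_d)(e)$, which may be chosen freely. It
preserves degrees exactly when $u(t_d)(e)\in V_d$ for all $d$. This proves the first
claim.

Since $(gv)_d=g\,v_{g^{-1}dg}$, we get
$\widehat{gv}(t_h)(x)=xg\,v_{(xg)^{-1}h(xg)}=\widehat v(t_h)(xg)$, which is \eqref{act}.

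Finally, apply the two sides of the equation in \eqref{deg} to $a\ot t_h$ and evaluate at
$x$. Put $d=x^{-1}hx$, so that $h^{-1}x=xd^{-1}$. The results are
$$a(xd^{-1})\,xv_d\qquad\text{and}\qquad a(xf^{-1})\,xv_d.$$
They agree for all $a$, $x$ and $d$ if and only if $v_d=0$ for every $d\ne f$.
\end{proof}

\subsection{Dualising braided autoequivalences}\label{dua}

Formulas \eqref{act} and \eqref{deg} describe $V$ in terms of $m$, $r_g$ and $M$, so a
braided functor can be applied to them.

\begin{prop}\label{fix}
Let $F$ be a braided autoequivalence of $\Z(G)$ with $F(A)\simeq A$ and $F(T)\simeq T$ as
objects. Then $G$ has an automorphism $\phi$ such that $V\simeq\phi^*(F(V))$ for all
$V\in\Z(G)$.
\end{prop}
\begin{proof}
Take $\alpha$ and $\phi$ from lemma \ref{fun} and choose any isomorphism $\tau:F(T)\to T$.
Fix $V$. For a formal tensor product $W$ of copies of $A$, $T$ and $V$, let $W'$ be the
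same product with $F(V)$ in place of $V$. The tensor constraint of $F$, followed by
$\alpha$ and $\tau$ on the factors, identifies $F(W)$ with $W'$. For $u:W_1\to W_2$ let
$u':W_1'\to W_2'$ be $F(u)$ under these identifications. Since $F$ is a tensor
equivalence, $u\mapsto u'$ is a linear bijection on each space of morphisms and respects
compositions and tensor products. Moreover
$$m'=m,\qquad r_g'=r_{\phi(g)},\qquad M'=M.$$
The first two equalities are lemma \ref{fun}. The third holds because $F$ is braided and
the braiding is natural with respect to $\alpha$ and $\tau$.

By lemma \ref{rec} the rule $\widehat{\theta(v)}=(\widehat v\,)'$ defines a linear
bijection $\theta:V\to F(V)$. Apply $u\mapsto u'$ to the equations in \eqref{act} and
\eqref{deg}, and use lemma \ref{rec} for $F(V)$. This gives
$$\theta(gv)=\phi(g)\,\theta(v),\qquad\qquad
v\in V_f\ \Longleftrightarrow\ \theta(v)\in F(V)_{\phi(f)}.$$
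Thus $\theta$ is an isomorphism $V\to\phi^*(F(V))$ in $\Z(G)$.
\end{proof}

\begin{thm}[Davydov \cite{da}]\label{main}
For a finite group $G$, a dualising braided autoequivalence of $\Z(G)$ exists if and only
if a double class-inverting automorphism of $G$ exists.
\end{thm}
\begin{proof}
If $\phi$ is double class-inverting, then $\phi^*$ is dualising by corollary \ref{inv}.

Conversely, let $F$ be dualising. Then $F(A)\simeq A^*\simeq A$ and
$F(T)\simeq T^*\simeq T$. Let $\phi$ be the automorphism given by proposition \ref{fix}.
For every $V$,
$$V^*\simeq\phi^*(F(V^*))\simeq\phi^*(V^{**})\simeq\phi^*(V).$$
So $\phi^*$ is dualising, and $\phi$ is double class-inverting by corollary \ref{inv}.
\end{proof}

\begin{remark}
Proposition \ref{fix} makes no claim about the tensor constraint of $F$, and no cocycle
appears for that reason. The constraint is not determined by the effect on objects: the
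Bogomolov multiplier of $G$ provides braided autoequivalences that fix every isomorphism
class \cite{da2}.
\end{remark}

\section{Applications}

For completeness we recall from \cite[section 3]{da} how theorem \ref{main} translates
into a statement about modular invariants. Section \ref{dc} does not depend on this.

Let $\C$ be a non-degenerate braided fusion category, let $\overline\C$ be $\C$ with the
reversed braiding, and let $\Irr(\C)$ be the set of its simple objects up to isomorphism.
We use the following special case of \cite[Lemma 3.5 and Theorem 3.6]{dno}. Every braided
autoequivalence $F$ of $\C$ gives a Lagrangian algebra in $\C\boxtimes\overline\C$ with
underlying object
$$Z(F)=\bigoplus_{X\in\Irr(\C)}X\boxtimes F(X)^*.$$
Conversely, a Lagrangian algebra is isomorphic to some $Z(F)$ if the unit object is its
only simple summand of the form $X\boxtimes\mathbf 1$ or $\mathbf 1\boxtimes X$.

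The diagonal modular invariant of $\C$ is {\em physical} if
$D=\bigoplus_{X\in\Irr(\C)}X\boxtimes X$ carries the structure of a Lagrangian algebra.

\begin{cor}
The diagonal modular invariant of $\Z(G)$ is physical precisely for the groups $G$ that
admit a double class-inverting automorphism.
\end{cor}
\begin{proof}
The object $D$ satisfies the condition on summands, so any Lagrangian algebra with
underlying object $D$ is of the form $Z(F)$. The objects $Z(F)$ and $D$ are isomorphic if
and only if $F$ is dualising. Now apply theorem \ref{main}.
\end{proof}

Groups with no such automorphism are listed in \cite[section 2.4]{da}. They include the
Mathieu group $M_{11}$, the alternating groups $A_n$ with $n\ge 15$ and, by a result of
Kantor and Ostrik presented there, all non-abelian groups of odd order.

\end{document}
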